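\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\wangle}{\tilde{\angle}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\tob}{\widetilde{\mathrm{ob}}}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}

\title{Optimal volume bounds for obtuse constants of Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the obtuse constant of a compact $n$-dimensional Alexandrov space lies, up to constant factors, between the normalized volume and its $(n-1)$-st root. Both exponents are optimal, and the same estimates hold in terms of volume growth for noncompact spaces of nonnegative curvature. The lower bound holds for comparison angles and requires only a lower Ricci curvature bound. We also show that a space with obtuse constant $\pi/2$ has a double without singular points. This proves the two conjectures of Mitsuishi and Yamaguchi on these invariants.
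\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the optimal orders in the inequalities between the obtuse constant of an Alexandrov space and its volume.

The subject goes back to Cheeger \cite{Ch}, who showed that bounds on curvature, diameter and volume exclude short closed geodesics. Grove and Petersen \cite{GP} showed that they also exclude close pairs of points which are almost critical for each other. Mitsuishi and Yamaguchi \cite{MY} asked that the resulting obtuse angle be made with a geodesic of definite length, and were led to the following invariants.

Throughout, $n\ge2$. Let $M$ be a compact $n$-dimensional Alexandrov space with curvature $\ge\kappa$, where $\kappa\le 0$, and with radius $R=\min_p\max_x|p,x|$. We write $\Uparrow_p^q$ for the set of directions of minimal geodesics from $p$ to $q$, and $\uparrow_p^q$ for any element of it. For $p\ne q$, put
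\[
\ob(p;q):=\sup_{|p,x|\ge R/2}\angle(\Uparrow_p^q,\uparrow_p^x)-\frac\pi2,
\qquad
\tob_\kappa(p;q):=\sup_{|p,x|\ge R/2}\wangle_\kappa xpq-\frac\pi2,
\]
where $\wangle_\kappa$ is the comparison angle. Let $\ob(p,q)$ be the larger of $\ob(p;q)$ and $\ob(q;p)$, and define $\tob_\kappa(p,q)$ in the same way. The {\it obtuse constant} and the {\it comparison obtuse constant} are
\[
\ob(M):=\liminf_{|p,q|\to0}\ob(p,q),\qquad
\tob(M):=\liminf_{|p,q|\to0}\tob_\kappa(p,q).
\]
The second does not depend on $\kappa$, and $\tob(M)\le\ob(M)$. Both are scale invariant, as is the {\it normalized volume} $\tilde v(M):=\Hn(M)/(\diam M)^n$.

Let $\mathcal A(n,D)$ be the class of compact $n$-dimensional Alexandrov spaces with curvature $\ge-1$ and diameter $\le D$. The main result of \cite{MY} is that on $\mathcal A(n,D)$ the number $\ob(M)$ is small if and only if $\tilde v(M)$ is small. The lower bound for $\ob(M)$ comes from a volume count in the space of directions, which gives a linear bound if one follows the constants. That count does not apply to comparison angles, and a lower bound for $\tob(M)$ was left open as \cite[Conjecture 7.3]{MY}. We prove it with linear dependence on the volume.

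\begin{theorem}\label{thm:lower}
There is $c=c(n,D)>0$ such that every $M\in\mathcal A(n,D)$ satisfies
\[
\tob(M)\ge c\,\tilde v(M).
\]
In fact, $\tob_{-1}(p,q)\ge c\,\tilde v(M)$ whenever $0<|p,q|\le c\,\tilde v(M)\diam M$.
\end{theorem}

The upper bound of \cite{MY} is obtained by contradiction from the Lipschitz submersion theorem \cite{Y}, and it gives no rate. The optimal rate is the following.

\begin{theorem}\label{thm:upper}
There is $C=C(n,D)$ such that every $M\in\mathcal A(n,D)$ satisfies
\[
\ob(M)\le C\,\tilde v(M)^{1/(n-1)}.
\]
\end{theorem}

A nonnegatively curved space can be rescaled to have diameter one, so the dependence on $D$ disappears in that case.

\begin{corollary}\label{cor:nonneg}
For every compact $n$-dimensional Alexandrov space $M$ of nonnegative curvature,
\[
c_n\,\tilde v(M)\le\tob(M)\le\ob(M)\le C_n\,\tilde v(M)^{1/(n-1)},
\]
where $c_n,C_n>0$ depend only on $n$.
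\end{corollary}

Now let $M$ be complete and noncompact. Set
\[
\ob_\infty(p,q):=\limsup_{x\to\infty}\max\{\angle(\Uparrow_p^q,\uparrow_p^x),\angle(\Uparrow_q^p,\uparrow_q^x)\}-\frac\pi2 .
\]
If the curvature is nonnegative, define $\tob_\infty(p,q)$ by the same formula with the angles $\wangle_0xpq$ and $\wangle_0xqp$, and put $v_\infty(M):=\lim_{\rho\to\infty}\rho^{-n}\Hn(B(p,\rho))$. The lower limits of $\ob_\infty(p,q)$ and $\tob_\infty(p,q)$ as $|p,q|\to0$ are denoted by $\ob_\infty(M)$ and $\tob_\infty(M)$. The next theorem sharpens \cite[Theorem 1.4]{MY} and gives the remaining part of \cite[Conjecture 7.3]{MY}.

\begin{theorem}\label{thm:noncpt}
For every complete noncompact $n$-dimensional Alexandrov space $M$ of nonnegative curvature,
\[
c_n\,v_\infty(M)\le\inf_{p\ne q}\tob_\infty(p,q)\le\tob_\infty(M)\le\ob_\infty(M)\le C_n\,v_\infty(M)^{1/(n-1)},
\]
where $c_n,C_n>0$ depend only on $n$.
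\end{theorem}

No exponent above can be improved. Up to constant factors, every pair of values permitted by Corollary \ref{cor:nonneg} is attained by a flat torus, and every pair permitted by Theorem \ref{thm:noncpt} by a convex cone (Examples \ref{ex:torus} and \ref{ex:cone}). We do not determine the best values of $c_n$ and $C_n$.

Our lower bounds follow from an estimate for the set of points almost equidistant from $p$ and $q$. It does not use sectional curvature, so we state it for $\mathrm{RCD}$ spaces. These include Alexandrov spaces and complete Riemannian manifolds with Ricci curvature bounded below.

\begin{theorem}\label{thm:bisector}
Let $(X,\mm)$ be an $\mathrm{RCD}(-(N-1)\Lambda^2,N)$ space, where $1<N<\infty$ and $\Lambda\ge0$. Suppose that $0<\ell:=|p,q|\le\rho$ and $\Lambda\rho\le D$. Then for every $\e>0$,
\[
\mm\bigl\{x\in B(p,\rho):\bigl||p,x|-|q,x|\bigr|\le\e\ell\bigr\}
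\le C(N,D)\,\e\Bigl(\frac\rho\ell\Bigr)^{N}\mm(B(p,\ell)).
\]
\end{theorem}

When $\mm=\Hn$ and $N=n$, the right-hand side is at most $C\e\rho^n$, however small $\ell/\rho$ may be. This uniformity has another consequence.

\begin{corollary}\label{cor:embed}
Let $(X,\Hn)$ be an $\mathrm{RCD}(-(n-1),n)$ space of diameter $\le D$. Then for all $p,q\in X$,
\[
c(n,D)\,\tilde v(X)\,|p,q|\le\frac1{\Hn(X)}\int_X\bigl||p,x|-|q,x|\bigr|\,d\Hn(x)\le|p,q|.
\]
Hence $p\mapsto|p,\cdot\,|$ is a bi-Lipschitz embedding of $X$ into $L^k(X)$ for every $1\le k\le\infty$, with distortion at most $C(n,D)/\tilde v(X)$.
\end{corollary}

Maps into $L^2$ built from distance functions appear in \cite{Y} and \cite{MW}. Local bi-Lipschitz charts at regular points of noncollapsed $\mathrm{RCD}$ spaces are obtained in \cite{OAI}. Corollary \ref{cor:embed} is of a different kind: it is global and includes the singular points, but its target is infinite dimensional.

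Our last result concerns the maximal value $\pi/2$. It is shown in \cite[Theorems 7.1 and 7.2]{MY} that the double of $M$ has no singular points if the comparison obtuse constant is maximal. The same conclusion under the weaker assumption on $\ob$ or $\ob_\infty$ is \cite[Conjecture 6.7]{MY}. We prove a quantitative form of it.

\begin{theorem}\label{thm:max}
Let $M$ be a complete $n$-dimensional Alexandrov space with curvature bounded below. Let $o\in M$, and write $T_oM=\R^m\times\mathrm{Cone}(\Sigma)$ with $m$ maximal. If $m\le n-2$, then
\[
\ob(M)\le\tfrac12\diam\Sigma<\pi/2
\]
when $M$ is compact, and the same holds for $\ob_\infty(M)$ when $M$ is noncompact.

In particular, if $\ob(M)=\pi/2$ or $\ob_\infty(M)=\pi/2$, then every tangent cone of $M$ is $\R^n$ or the half space $\R^n_+$, and the double of $M$ has no singular points.
\end{theorem}

The paper is arranged as follows. Section \ref{sec:prelim} collects the known facts that we use. In Section \ref{sec:lower} we prove Theorem \ref{thm:bisector} by two applications of the Laplacian comparison, and deduce Theorem \ref{thm:lower} and Corollary \ref{cor:embed}. Theorem \ref{thm:upper} is proved in Section \ref{sec:collapse}. There we build a strainer one pair at a time, as in \cite{BGP}; the use of a sequence of scales to estimate volume is in the spirit of Perelman's work on widths \cite{Per}. The additional ingredient is a minimum principle, which passes from one scale to the next with the loss of only a constant factor. Section \ref{sec:growth} treats noncompact spaces, and Section \ref{sec:max} proves Theorem \ref{thm:max}.

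\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants depending only on $n$ (or $N$) and $D$; they may change from line to line. We write $\tau(\delta)$ for quantities depending only on $n,D,\delta$ which tend to $0$ with $\delta$.

\subsection{Basics of Alexandrov spaces}
We refer to \cite{BGP} and \cite{Pet1}. Call a complete $n$-dimensional Alexandrov space $M$ {\it normalized} if either it has diameter one and curvature $\ge-D^2$, or it has nonnegative curvature. In the second case we take $D=1$. Every member of $\mathcal A(n,D)$ can be normalized by rescaling. In this subsection and the next, $M$ is normalized.

Pairs $(a_i,b_i)$, $1\le i\le n$, form a {\it $\delta$-strainer} at $p$ if $\wangle a_ipb_i>\pi-\delta$ for all $i$, and $\wangle epe'>\pi/2-\delta$ for all $e\in\{a_i,b_i\}$ and $e'\in\{a_j,b_j\}$ with $i\ne j$. We use two facts from \cite[\S5 and Theorem 9.4]{BGP}, for points at distance at most one from $p$.

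\begin{enumerate}
\item[(S1)] Suppose $\wangle apb>\pi-\delta$ and $0<|p,y|\le\delta\min\{|p,a|,|p,b|\}$. Then $|\wangle apy+\wangle bpy-\pi|\le\tau(\delta)$, and each of these two comparison angles is within $\tau(\delta)$ of the angle between any corresponding minimal geodesics.
\item[(S2)] There is $\delta_0=\delta_0(n,D)>0$ such that if $p$ has a $\delta_0$-strainer whose points lie at distance $\ge\ell$ from $p$, then $\Hn(B(p,\ell))\ge c\ell^n$.
\end{enumerate}

\subsection{Tangent cones and distance functions}
Put $f_x:=\frac12|x,\cdot\,|^2$ and $\lambda:=1+D$. Since $D\coth D\le\lambda$, each $f_x$ is $\lambda$-concave along geodesics. We say that $\phi$ has {\it weight} $\le A$ if
\[
\phi=\sum_jc_jf_{z_j}+\text{const},\qquad c_j\ge0,\quad\sum_jc_j\le A,
\]
the sum being finite. For such a function,
\begin{equation}\label{eq:concave}
\phi(z)\le\phi(y)+|y,z|\,d_y\phi(\uparrow_y^z)+\tfrac12\lambda A|y,z|^2 .
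\end{equation}
The first variation formula reads
\begin{equation}\label{eq:first}
d_yf_x(w)=-|x,y|\max_{\xi\in\Uparrow_y^x}\langle\xi,w\rangle\qquad(w\in T_yM).
\end{equation}
Every $w\in T_yM$ has a {\it polar vector} $w^*$, satisfying $|w^*|\le|w|$ and $\langle w,\xi\rangle+\langle w^*,\xi\rangle\ge0$ for all $\xi\in T_yM$; see \cite[\S1.3]{Pet1}. This holds at boundary points as well. By \eqref{eq:first},
\begin{equation}\label{eq:polar}
d_y\phi(w)+d_y\phi(w^*)\le0
\end{equation}
for every $\phi$ of finite weight.

The following property of barycenters is essentially known (compare \cite{Oh}).

\begin{lemma}\label{lem:bary}
Suppose that $H=\sum c_jf_{z_j}$, with all $c_j>0$, has weight $\le A$ and attains its minimum at $p$.
\begin{enumerate}
\item $0\le H(y)-H(p)\le\frac12\lambda A|p,y|^2$ for all $y\in M$.
\item If $k<n$ and $z_1,\dots,z_k\ne p$, there is $v\in\Sigma_p$ with $d_pf_{z_j}(v)=d_pf_{z_j}(v^*)=0$ for $1\le j\le k$.
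\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_pH\ge0$. Together with \eqref{eq:polar} for each summand, this gives $d_pH=0$ and $d_pf_{z_j}(w^*)=-d_pf_{z_j}(w)$ for all $w$ and $j$. Now (1) follows from \eqref{eq:concave}.

Take $w\in\Uparrow_p^{z_j}$. Then $d_pf_{z_j}(w^*)=|p,z_j|$, so $w^*$ is a unit vector at angle $\pi$ from every element of $\Uparrow_p^{z_j}$. By the splitting theorem, $\Uparrow_p^{z_j}$ is a single vector in the maximal Euclidean factor of $T_pM$. Since $k<n$, some unit vector $v$ is orthogonal to these $k$ vectors. This proves (2).
\end{proof}

\subsection{Laplacian comparison}
Let $X$ be as in Theorem \ref{thm:bisector}. It is a proper geodesic space satisfying the Bishop--Gromov inequality. For locally Lipschitz functions, $\langle\nabla f,\nabla g\rangle$ is defined almost everywhere, is symmetric and bilinear, and obeys the chain and Leibniz rules. Distance functions have gradient of norm one almost everywhere. The Laplacian comparison \cite[\S5]{Gi}, combined with $t\coth t\le1+t$, gives
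\begin{equation}\label{eq:lap}
-\int\langle\nabla\phi,\nabla f_z\rangle\,d\mm\le\int\phi\,\bigl(N+(N-1)\Lambda|z,\cdot\,|\bigr)\,d\mm
\end{equation}
for every compactly supported Lipschitz function $\phi\ge0$, where again $f_z=\frac12|z,\cdot\,|^2$.

An $n$-dimensional Alexandrov space with curvature $\ge-\Lambda^2$, with or without boundary, is an $\mathrm{RCD}(-(n-1)\Lambda^2,n)$ space for the measure $\Hn$ (\cite{KMS}, \cite{Pet2}, \cite{ZZ}). When $N=n$ and $\mm=\Hn$, Bishop's inequality \cite{DG} gives $\Hn(B(p,\ell))\le C\ell^n$ for $\Lambda\ell\le D$.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix $p\ne q$, and write
\[
\ell=|p,q|,\quad r=|p,\cdot\,|,\quad s=|q,\cdot\,|,\quad\sigma=r+s,\quad u=r-s .
\]
Then $\sigma\ge\ell$. Since $|\nabla r|=|\nabla s|=1$, we have almost everywhere
\begin{equation}\label{eq:orth}
\langle\nabla\sigma,\nabla u\rangle=0,\qquad|\nabla\sigma|^2=4-|\nabla u|^2,\qquad\langle\nabla u,\nabla r\rangle=\tfrac12|\nabla u|^2 .
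\end{equation}
Because of the first identity, a cutoff in $u$ is not differentiated when we apply the Laplacian comparison to $\sigma$. The second identity produces an error term, which the third allows us to estimate.

\begin{proof}[Proof of Theorem \ref{thm:bisector}]
Let $E$ be the set to be estimated. If $\e>1/4$, the assertion follows from the Bishop--Gromov inequality, so assume $\e\le1/4$. Choose a smooth function $\psi:\R\to[0,1]$ equal to $1$ on $[-\e\ell,\e\ell]$ and supported in $[-2\e\ell,2\e\ell]$. On the support of $\psi(u)$ we have $|u|\le\sigma/2$, and hence
\begin{equation}\label{eq:rs}
r,s\ge\sigma/4\ge\ell/4 .
\end{equation}
Put $\zeta(t)=\max\{1-t/(6\rho),0\}^2$. All integrals below are taken with respect to $\mm$.

\smallskip
{\it Step 1.} We show that
\begin{equation}\label{eq:step1}
\rho^{-N}\mm(E)\le C\int_{\{\sigma\le6\rho\}}\psi(u)\,\sigma^{-N}|\nabla u|^2 .
\end{equation}
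Let $\phi\ge0$ be Lipschitz with compact support disjoint from $\{p,q\}$. Apply \eqref{eq:lap} to $\phi/r$ with $z=p$ and to $\phi/s$ with $z=q$. Adding the results, we obtain
\begin{equation}\label{eq:lapsigma}
-\int\langle\nabla\phi,\nabla\sigma\rangle\le(N-1)\int\phi\,\Bigl(\frac1r+\frac1s+2\Lambda\Bigr).
\end{equation}
Consider the following function of two variables:
\[
\chi(\sigma,u)=(\sigma^2-u^2)^{-(N-1)/2}\,e^{-(N-1)\Lambda\sigma/2}.
\]
Since $\sigma^2-u^2=4rs$, it satisfies
\[
-4\,\partial_\sigma\chi=(N-1)\Bigl(\frac1r+\frac1s+2\Lambda\Bigr)\chi .
\]
By \eqref{eq:rs} we may take $\phi=\psi(u)\zeta(\sigma)\chi(\sigma,u)$ in \eqref{eq:lapsigma}. In view of \eqref{eq:orth}, this gives
\[
-\int\psi(u)\,\partial_\sigma(\zeta\chi)\,(4-|\nabla u|^2)\le-4\int\psi(u)\,\zeta\,\partial_\sigma\chi ,
\]
that is,
\[
4\int\psi(u)\,(-\zeta')\chi\le-\int\psi(u)\,\partial_\sigma(\zeta\chi)\,|\nabla u|^2 .
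\]
The integrand on the left is nonnegative. On $E$ we have $\sigma\le3\rho$, so $-\zeta'\ge1/(6\rho)$ and $\chi\ge c\rho^{1-N}$ there. On the right, $\partial_\sigma(\zeta\chi)$ vanishes for $\sigma\ge6\rho$. For $\sigma\le6\rho$, it is at most $C\sigma^{-N}$ in absolute value on the support of $\psi(u)$, by \eqref{eq:rs} and $\Lambda\sigma\le6D$. This proves \eqref{eq:step1}.

\smallskip
{\it Step 2.} Put $\Psi(t)=\int_t^\infty\psi$ and $\omega(t)=t^{-N-1}\zeta(t/2)$. Then $0\le\Psi\le4\e\ell$. The function $\omega$ vanishes for $t\ge12\rho$ and satisfies $\omega+t|\omega'|\le Ct^{-N-1}$. Apply \eqref{eq:lap} with $z=p$ and $\phi=\Psi(u)\omega(\sigma)$. Using $\nabla f_p=r\nabla r$, \eqref{eq:orth} and $r\le\sigma$, we get
\begin{align*}
\frac12\int\psi(u)\,\omega(\sigma)\,r\,|\nabla u|^2
&\le\int\Psi(u)\Bigl(\bigl(N+(N-1)\Lambda r\bigr)\omega(\sigma)+2r|\omega'(\sigma)|\Bigr)\\
&\le C\e\ell\int_{\{\sigma\le12\rho\}}\sigma^{-N-1}.
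\end{align*}
Split the last integral into the regions $2^j\ell\le\sigma<2^{j+1}\ell$, $j\ge0$. By the Bishop--Gromov inequality it is at most
\[
\sum_{2^j\ell\le12\rho}(2^j\ell)^{-N-1}\,\mm(B(p,2^{j+1}\ell))\le C\ell^{-N-1}\mm(B(p,\ell)).
\]
Finally, $\omega(\sigma)r\ge\sigma^{-N}/16$ wherever $\psi(u)\ne0$ and $\sigma\le6\rho$. Hence the right-hand side of \eqref{eq:step1} is at most $C\e\ell^{-N}\mm(B(p,\ell))$, as required.
\end{proof}

When $N=n$ and $\mm=\Hn$, Bishop's inequality turns Theorem \ref{thm:bisector} into
\begin{equation}\label{eq:noncollapsed}
\Hn\{x\in B(p,\rho):|u(x)|\le\e\ell\}\le C\e\rho^n\qquad(\ell\le\rho,\ \Lambda\rho\le D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Rescale $M$ to have diameter one. Then $\Hn(M)=\tilde v:=\tilde v(M)\le C$ and $R\ge1/2$. The comparison angles in the statement become those of a plane of curvature in $[-D^2,0)$.

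Suppose $\ell<1/8$, and choose $z$ with $|p,z|\ge R$. Every point of $B(z,1/8)$ is at distance more than $R/2$ from both $p$ and $q$. By the Bishop--Gromov inequality, $\Hn(B(z,1/8))\ge c\tilde v$. Apply \eqref{eq:noncollapsed} with $\rho=2$, with $2D$ in place of $D$, and with $\e=c_1\tilde v$, where $c_1=c_1(n,D)$ is small. We find $x\in B(z,1/8)$ with $|u(x)|>\e\ell$.

Interchanging $p$ and $q$ if necessary, we may assume that $r>s+\e\ell$ at $x$. Inequality \eqref{eq:concave}, applied in the comparison triangle, gives
\[
r^2\le s^2-2s\ell\cos\wangle xqp+\lambda\ell^2 .
\]
Since $s\ge1/4$, it follows that $-\cos\wangle xqp\ge\e-2\lambda\ell$. If $\ell\le\e/(4\lambda)$, then $\wangle xqp\ge\pi/2+\e/2$. Both conditions on $\ell$ hold when $\ell\le c\tilde v$ with $c$ small, and the theorem follows.
\end{proof}

\begin{remark}
This proof uses only volume comparison, \eqref{eq:noncollapsed} and plane trigonometry. Theorem \ref{thm:lower} therefore holds for all the spaces in Corollary \ref{cor:embed}, in particular for closed Riemannian manifolds with $\mathrm{Ric}\ge-(n-1)$ and diameter $\le D$.
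\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:embed}]
Rescale $X$ to have diameter one. By \eqref{eq:noncollapsed}, we have $|u|>c\,\tilde v(X)\ell$ on a set of at least half the total measure. On the other hand, $|u|\le\ell$ everywhere. This gives the two inequalities. The last assertion follows from H\"older's inequality.
\end{proof}

\section{The upper bound under collapse}\label{sec:collapse}

In this section $M$ is normalized. The goal is to find a direction almost orthogonal to all long minimal geodesics from its base point.

\begin{proposition}\label{prop:direction}
Let $o,a\in M$ with $|o,a|=1$. There are $p\in M$ and $v\in\Sigma_p$ such that
\[
|\angle(v,\xi)-\pi/2|\le C\,\Hn(B(o,2))^{1/(n-1)}
\]
for the direction $\xi$ of every minimal geodesic of length $1/4$ starting at $p$.
\end{proposition}

We begin with the minimum principle. It converts a lower bound on a sphere into a linear lower bound inside the ball.

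\begin{lemma}\label{lem:min}
Let $\phi=\max\{\phi_1,\dots,\phi_m\}$, where each $\phi_j$ has weight $\le A$ and vanishes at $p$. Let $\rho>0$ and $B\ge0$, and suppose that $\phi(y)\ge-B\rho^2$ for every $y$ with $|p,y|=\rho$, if there is any. Then
\[
\phi(y)\ge-(B+\lambda A)\,\rho\,|p,y|\qquad\text{whenever }|p,y|\le\rho .
\]
\end{lemma}

\begin{proof}
Put $\alpha=(B+\lambda A)\rho$ and $\chi(t)=\alpha t-\lambda At^2/2$. Then $\chi'\ge0$ on $[0,\rho]$ and $\chi(\rho)\ge B\rho^2$. It suffices to show that $\Phi=\phi+\chi(|p,\cdot\,|)$ is nonnegative on the closed ball of radius $\rho$ about $p$.

If not, $\Phi$ has a negative minimum at a point $y$ with $0<t:=|p,y|<\rho$. Let $w=\,\uparrow_y^p$. For every $j$, \eqref{eq:concave} gives
\[
0=\phi_j(p)<-\chi(t)+t\,d_y\phi_j(w)+\lambda At^2/2 ,
\]
so $d_y\phi_j(w)>\chi'(t)$. By \eqref{eq:polar}, $d_y\phi_j(w^*)<-\chi'(t)$ for every $j$. Since $|w^*|\le1$, the derivative of $\chi(|p,\cdot\,|)$ along $w^*$ is at most $\chi'(t)$. Hence $d_y\Phi(w^*)<0$, which is impossible at a local minimum.
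\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:direction}]
Let $0<\delta\le1/8$ be a small number, to be fixed in Step 2, and put $\eta=\delta^2/\lambda$.

\smallskip
{\it Step 1. Construction of the scales.}
Start with $p_0=o$, $a_1=a$ and $H_0=0$. Suppose that $1\le k\le n$ and that $p_{k-1}$, $a_k$, $H_{k-1}$ are defined. Put $b_k=p_{k-1}$ and $L_k=|b_k,a_k|$. Let $m_k$ be the midpoint of a minimal geodesic $b_ka_k$. Define
\[
H_k=\eta\,(H_{k-1}+f_{a_k})+f_{m_k},
\]
and let $p_k$ be a minimum point of $H_k$. By induction, $H_k$ has weight $\le2$. From $H_k(p_k)\le H_k(m_k)$ and Lemma \ref{lem:bary}(1) for $H_{k-1}$, we get
\[
f_{m_k}(p_k)\le\eta\bigl(H_{k-1}(m_k)-H_{k-1}(p_{k-1})+f_{a_k}(m_k)\bigr)\le\eta\Bigl(\frac\lambda4+\frac18\Bigr)L_k^2 .
\]
Thus $|p_k,m_k|\le\delta L_k$.

For $k<n$, call a point $y$ {\it $k$-vertical} if
\[
|p_k,y|\le\delta L_k\qquad\text{and}\qquad\bigl||a_i,y|-|a_i,p_k|\bigr|\le\delta\,|p_k,y|\quad(1\le i\le k).
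\]
These points form a compact set. Let $a_{k+1}$ be a $k$-vertical point farthest from $p_k$.

The construction gives $L_{k+1}\le\delta L_k$ and $|p_k,p_{k-1}|\le(\frac12+\delta)L_k$. Summing a geometric series, we find
\begin{equation}\label{eq:drift}
|p_j,p_k|\le L_{k+1}\quad(k<j),\qquad|p_j,m_i|\le2\delta L_i\quad(i\le j).
\end{equation}
In particular,
\begin{equation}\label{eq:lengths}
L_i/4\le|p_j,a_i|,\ |p_j,b_i|\le3L_i/4\qquad(i\le j).
\end{equation}
It remains to check, inductively, that $L_{k+1}>0$. Each $f_{a_i}$ with $i\le k$ occurs in $H_k$ with a positive coefficient, and $a_i\ne p_k$ by \eqref{eq:lengths}. Lemma \ref{lem:bary}(2) gives a direction at $p_k$ in which all the functions $|a_i,\cdot\,|$, $i\le k$, have derivative zero. A short geodesic with nearly this direction consists of $k$-vertical points. Hence $a_{k+1}\ne p_k$.

From now on, $p:=p_{n-1}$.

\smallskip
{\it Step 2. The last scale is controlled by the volume.}
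We claim that
\begin{equation}\label{eq:volume}
L_n^{\,n-1}\le C\,\Hn(B(o,2)).
\end{equation}
By \eqref{eq:drift}, $\wangle a_ip_ja_i'>\pi-\tau(\delta)$ for $i\le j$, where $a_i'=b_i$. Let $i<j\le n$. Since $a_j$ is $(j-1)$-vertical and $L_j\le\delta L_i$, the angle $\wangle a_ib_ja_j$ is within $\tau(\delta)$ of $\pi/2$. Apply (S1) at $b_j=p_{j-1}$, first with $y=a_j$ and then with $y$ any other point of the geodesic $b_ja_j$ different from $b_j$. It shows that $\wangle eb_jy$ is within $\tau(\delta)$ of $\pi/2$ for $e\in\{a_i,b_i\}$. Therefore $|e,\cdot\,|$ varies by at most $\tau(\delta)L_j$ along $b_ja_j$.

As $|p_n,m_j|\le2\delta L_j$, we get
\[
\bigl||e,e'|-|e,p_n|\bigr|\le\tau(\delta)L_j\qquad\text{for }e'\in\{a_j,b_j\}.
\]
By \eqref{eq:lengths} and $L_j\le\delta L_i$, the angle $\wangle ep_ne'$ is within $\tau(\delta)$ of $\pi/2$. Thus the pairs $(a_i,b_i)$ form a $\tau(\delta)$-strainer at $p_n$.

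We now fix $\delta=\delta(n,D)$ so small that (S2) applies. Then
\[
\Hn(B(p,L_n))\ge\Hn(B(p_n,L_n/4))\ge cL_n^n .
\]
Put $d=|p,a_1|\in[1/4,3/4]$, and note that $L_n\le1/8$. The ball $B(p,L_n)$ lies in the annulus $B(a_1,d+L_n)\setminus B(a_1,d-L_n)$. As in the argument of Calabi and Yau for linear volume growth, the Bishop--Gromov inequality bounds the volume of this annulus by $CL_n\Hn(B(a_1,1))$. Since $B(a_1,1)\subset B(o,2)$, this proves \eqref{eq:volume}.

\smallskip
{\it Step 3. An estimate for all distance functions.}
For $1\le i\le n-1$, put
\[
g_i=f_{a_i}-f_{a_i}(p),\qquad h_i=\eta^{\,i-n}\bigl(H_{n-1}-H_{n-1}(p)\bigr)-g_i .
\]
The coefficient of $f_{a_i}$ in $H_{n-1}$ is $\eta^{n-i}$. Hence both $g_i$ and $h_i$ have weight $\le C$, and they vanish at $p$. Write $t=|p,y|$. By Lemma \ref{lem:bary}(1), $0\le g_i(y)+h_i(y)\le Ct^2$. So if we set $G_0=0$ and
\[
G_k=\max_{i\le k}|g_i|,\qquad\hat G_k=\max_{i\le k}\max\{g_i,h_i\},
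\]
then
\begin{equation}\label{eq:twosided}
G_k(y)\le\hat G_k(y)\le G_k(y)+Ct^2 .
\end{equation}

We claim that for $0\le k\le n-1$ there is $K_k=K_k(n,D)$ such that
\begin{equation}\label{eq:Q}
f_x(p)-f_x(y)\le K_k\bigl(G_k(y)+L_{k+1}t+t^2\bigr)
\end{equation}
for all $x,y\in M$ with $|p,x|\le1$. For $k=0$ this follows from the triangle inequality, because $L_1=1$. Assume it for $k-1$, and put $\rho=4L_{k+1}/\delta$.

We first show that
\begin{equation}\label{eq:gap}
L_kt\le\frac{32}\delta\,G_k(y)+\frac2\delta\,t^2\qquad\text{if }t\ge\rho .
\end{equation}
If this fails at $y$, then $\rho\le t<\delta L_k/2$ and $G_k(y)<\delta L_kt/32$. For $i\le k$, \eqref{eq:lengths} gives
\[
\bigl||a_i,y|-|a_i,p|\bigr|=\frac{2|g_i(y)|}{|a_i,y|+|a_i,p|}\le\frac{8G_k(y)}{L_k}\le\frac{\delta t}4 .
\]
Moreover $|p,p_k|\le L_{k+1}\le\delta t/4$ by \eqref{eq:drift}. It follows that
\[
t/2\le|p_k,y|\le2t\le\delta L_k,\qquad\bigl||a_i,y|-|a_i,p_k|\bigr|\le\delta t/2\le\delta|p_k,y| .
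\]
So $y$ is $k$-vertical, while $|p_k,y|\ge\rho/2>L_{k+1}$. This contradicts the choice of $a_{k+1}$, and \eqref{eq:gap} is proved.

Combining \eqref{eq:gap} with the induction hypothesis, we obtain
\[
f_x(p)-f_x(y)\le K\bigl(G_k(y)+t^2\bigr)\qquad\text{if }t\ge\rho,
\]
where $K=(1+32/\delta)K_{k-1}$. This gives \eqref{eq:Q} for $t\ge\rho$. For $t\le\rho$, consider
\[
\phi=f_x-f_x(p)+K\hat G_k .
\]
It is the maximum of $2k$ functions of weight $\le C$ vanishing at $p$. By the last inequality and \eqref{eq:twosided}, $\phi\ge-K\rho^2$ on the sphere of radius $\rho$ about $p$. Lemma \ref{lem:min} yields $\phi(y)\ge-C\rho t$ for $t\le\rho$. Using \eqref{eq:twosided} again, we get
\[
f_x(p)-f_x(y)\le KG_k(y)+Ct^2+CL_{k+1}t\qquad\text{if }t\le\rho .
\]
This completes the induction.

\smallskip
{\it Step 4. Choice of the direction.}
By Lemma \ref{lem:bary}(2), there is $v\in\Sigma_p$ such that $d_pg_i(v)=d_pg_i(v^*)=0$ for all $i\le n-1$. Let $|p,x|=1/4$ and $\xi\in\,\Uparrow_p^x$. Differentiate \eqref{eq:Q}, with $k=n-1$, at $y=p$ along $v$ and along $v^*$. By \eqref{eq:first},
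\[
\langle\xi,v\rangle\le CL_n,\qquad-\langle\xi,v\rangle\le\langle\xi,v^*\rangle\le CL_n .
\]
Thus $|\cos\angle(v,\xi)|\le CL_n$, and the proposition follows from \eqref{eq:volume}.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $v\in\Sigma_p$, and suppose that $|\angle(v,\xi)-\pi/2|\le\theta$ for the direction $\xi$ of every minimal geodesic of length $1/4$ from $p$. If $M$ has diameter one, then $\ob(M)\le\theta$. If $M$ is noncompact, then $\ob_\infty(M)\le\theta$.
\end{lemma}

\begin{proof}
In both cases, only geodesics of length at least $1/4$ enter the definition of the obtuse constant. It is therefore enough to consider their initial segments of length $1/4$.

Let $\beta>0$, and let $pz$ be a minimal geodesic whose direction is within $\beta$ of $v$. Take $q_i\in pz$ with $q_i\ne p$ and $q_i\to p$. At $p$ we have $\angle(\Uparrow_p^{q_i},\xi)\le\pi/2+\theta+\beta$ for all $\xi$ as in the statement.

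Let $q_ix_i$ be any minimal geodesics of length $1/4$. A subsequence converges to a minimal geodesic $px$. Along this subsequence, the lower semicontinuity of angles gives
\[
\limsup\angle pq_ix_i=\pi-\liminf\angle zq_ix_i\le\pi-\angle zpx\le\pi/2+\theta+\beta .
\]
Hence the upper limit of $\ob(p,q_i)$, respectively of $\ob_\infty(p,q_i)$, is at most $\theta+\beta$. Now let $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Rescale $M$ to have diameter one, and take $o,a$ realizing the diameter. Then $\Hn(B(o,2))=\tilde v(M)$, and Proposition \ref{prop:direction} and Lemma \ref{lem:pairs} give the result.
\end{proof}

\begin{example}\label{ex:torus}
Let $0<t\le s\le1$ and $l=(l_1,\dots,l_n)=(1,s,\dots,s,t)$. Consider the flat torus $T=\prod_i\R/l_i\mathbb Z$. Its radius and diameter both equal $|l|/2$. We claim that
\[
\tilde v(T)\asymp s^{n-2}t,\qquad t/\sqrt n\le\tob(T)\le\ob(T)\le\pi t,
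\]
where $\asymp$ means equality up to factors depending only on $n$.

The first assertion is clear. A minimal geodesic of length $\ge1/4$ has a direction $\xi$ with $|\xi_n|\le2t$. Taking $q-p$ parallel to the last axis gives the upper bound. For the lower bound, let $|p,q|<t/6$ and $v=\,\uparrow_p^q$. Choose $z_i=\pm l_i/3$ with $z_iv_i\ge0$, and put $x=p-z$. Then $|p,x|=2R/3$, and the triangle $xpq$ lifts isometrically to $\R^n$. Hence
\[
-\cos\wangle_0xpq=\langle z,v\rangle/|z|\ge t/\sqrt n .
\]

For $s=1$ we get $\ob(T)\asymp\tilde v(T)$. For $s=t$ we get $\tob(T)\asymp\tilde v(T)^{1/(n-1)}$. The other values of $s$ fill the range in between.

The restriction on $|p,q|$ in Theorem \ref{thm:lower} also has the optimal order. Indeed, let $s=1$ and $q=p+(0,\dots,0,t/2)$. Then $\Uparrow_p^q$ and $\Uparrow_q^p$ each consist of two opposite directions, so $\ob(p,q)\le0$, while $|p,q|\asymp\tilde v(T)\diam T$.
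\end{example}

\section{Spaces of nonnegative curvature and volume growth}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:noncpt}]
For the first inequality, fix $p\ne q$ and use the notation of Section \ref{sec:lower}. Suppose that $v_\infty(M)>0$. By the Bishop--Gromov inequality, $\Hn(B(p,\rho))\ge v_\infty(M)\rho^n$ for every $\rho$. Apply \eqref{eq:noncollapsed} with $\Lambda=0$ and $\e=v_\infty(M)/(2C)$. It shows that the set $\{|u|>\e\ell\}$ has infinite volume, and so is unbounded. At a point $x$ with $u(x)>\e\ell$,
\[
\cos\wangle_0xqp=\frac{s^2+\ell^2-r^2}{2s\ell}\le-\e+\frac\ell{2s}.
\]
The symmetric estimate holds when $u(x)<-\e\ell$. Letting $x\to\infty$, we obtain $\tob_\infty(p,q)\ge\e$.

If $v_\infty(M)=0$, we only need $\tob_\infty(p,q)\ge0$. This holds because $\wangle_0xpq+\wangle_0xqp\to\pi$ as $x\to\infty$.

The two middle inequalities follow from the definitions. For the last one, fix $o\in M$. For every $\rho>0$, the space $\rho^{-1}M$ is normalized and contains a point at distance one from $o$. Since $\ob_\infty$ is scale invariant, Proposition \ref{prop:direction} and Lemma \ref{lem:pairs} give
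\[
\ob_\infty(M)\le C_n\bigl(\rho^{-n}\Hn(B(o,2\rho))\bigr)^{1/(n-1)} .
\]
Letting $\rho\to\infty$ completes the proof.
\end{proof}

\begin{example}\label{ex:cone}
With $l$ as in Example \ref{ex:torus}, consider the convex cone
\[
W=\{x\in\R^n:|x_i|\le l_ix_1\text{ for }2\le i\le n\}.
\]
Then $v_\infty(W)\asymp s^{n-2}t$. For $p\ne q$ and $v=(q-p)/|q-p|$,
\[
\sin\tob_\infty(p,q)=\sin\ob_\infty(p,q)=\max\{|\langle z,v\rangle|:z\in W,\ |z|=1\}.
\]
The maximum is at least $t/\sqrt n$, as one sees by normalizing $(1,\pm l_2,\dots,\pm l_n)$ with suitable signs. It is at most $t$ when $v$ is parallel to the last axis. So all three obtuse constants in Theorem \ref{thm:noncpt} are comparable to $t$, and both exponents in that theorem are optimal.
\end{example}

\section{The maximal case}\label{sec:max}

The idea is to find a pair of points in the tangent cone whose distance cannot be increased at unit speed. We express this by a strict maximum, so that it persists in $M$.

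\begin{proof}[Proof of Theorem \ref{thm:max}]
Suppose that $m\le n-2$, and put $d=\diam\Sigma$. Then $d>0$ because $\dim\Sigma\ge1$, and $d<\pi$ because $\mathrm{Cone}(\Sigma)$ contains no line. Choose $\xi_0,\xi_1\in\Sigma$ at distance $d$. Consider the points $x_0=(0,\xi_0)$ and $y_0=(0,\xi_1)$ of $T_oM$, so that $|x_0,y_0|=2\sin(d/2)$.

For $x=(x',a\xi)$ and $y=(y',b\xi')$, with $x',y'\in\R^m$ and $\xi,\xi'\in\Sigma$, we have
\[
|x,y|\le\bigl(|x'-y'|^2+a^2+b^2-2ab\cos d\bigr)^{1/2},
\]
with equality at $(x_0,y_0)$. The right-hand side is smooth near $x'=y'=0$, $a=b=1$. At that point its derivatives in $x'$ and $y'$ vanish, and those in $a$ and $b$ equal $\sin(d/2)$. Also $|x'|,|a-1|\le|x,x_0|$ and $|y'|,|b-1|\le|y,y_0|$.

Fix $\mu$ with $\sin(d/2)<\mu<1$. It follows that, for small $\rho<|x_0,y_0|/4$, the function
\[
\Phi(x,y)=|x,y|-\mu|x,x_0|-\mu|y,y_0|
\]
has $(x_0,y_0)$ as its only maximum point on the product of the closed $\rho$-balls about $x_0$ and $y_0$.

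Now consider the convergence $(jM,o)\to T_oM$ as $j\to\infty$. Take $x_j,y_j\in jM$ converging to $x_0,y_0$, and define $\Phi_j$ on $jM\times jM$ by the same formula with these points. Let $(p_j,q_j)$ maximize $\Phi_j$ on the product of the closed $\rho$-balls about $x_j$ and $y_j$. Then $(p_j,q_j)\to(x_0,y_0)$. So for large $j$ it is an interior maximum point, and $p_j\ne q_j$. For $y$ near $q_j$, we conclude that
\[
|p_j,y|\le|p_j,q_j|+\mu|q_j,y| .
\]
By the first variation formula,
\[
\angle(\Uparrow_{q_j}^{p_j},\xi)\le\pi/2+\arcsin\mu\qquad\text{for all }\xi\in\Sigma_{q_j}.
\]
The same holds with $p_j$ and $q_j$ interchanged. In the original metric, $|p_j,q_j|\to0$. Therefore $\ob(M)$, respectively $\ob_\infty(M)$, is at most $\arcsin\mu$. Letting $\mu\to\sin(d/2)$ proves the first assertion.

If the obtuse constant is $\pi/2$, it follows that $m\ge n-1$ at every point. Each tangent cone is then $\R^n$ or $\R^{n-1}\times[0,\infty)$. The tangent cone of the double at a point of $\partial M$ is the double of the tangent cone of $M$. Hence all tangent cones of the double are $\R^n$.
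\end{proof}

\begin{remark}
The inequality of Theorem \ref{thm:max} is an equality for the flat two-dimensional cone of total angle $\alpha<2\pi$, where $\diam\Sigma=\alpha/2$. To see this, develop into the plane a sector bounded by the rays through $p$ and $q$, of angle at most $\alpha/2$. The directions making an angle at most $\alpha/2$ with both rays fill an arc of length at least $\alpha/2$. For points in these directions, the distances to $p$ and $q$ are the planar ones. Some direction $z$ in the arc satisfies $|\langle z,q-p\rangle|\ge|p,q|\sin(\alpha/4)$. Hence $\ob_\infty(p,q)\ge\tob_\infty(p,q)\ge\alpha/4$.
\end{remark}

\end{document}
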